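\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rem}{Remark}

\newcommand{\G}{\mathsf{G}}
\newcommand{\Gh}{\hat{\mathsf{G}}}
\newcommand{\Hh}{\hat{\mathsf{H}}}
\newcommand{\Ph}{\hat{\mathsf{P}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Fh}{\hat{\mathsf{F}}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Tr}{\mathbb{T}\mathrm{r}}
\newcommand{\git}{/\!\!/}
\newcommand{\refl}{\mathrm{ref}}
\newcommand{\ClR}{\mathrm{Cl}\mathbb{R}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

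\title[Realization of Real characters]{Realization of Real categorical characters and Real class functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Young proved that the Real categorical character of a linear Real representation of a finite categorical group is a twisted vector bundle over an unoriented loop groupoid. We strengthen this theorem and prove the converse of the stronger statement. Over any field, and for any finite categorical group with Real structure, the characters of Real representations on finite abelian categories are exactly the finite Real crossed algebras. In characteristic zero, a non-zero twisted vector bundle is therefore a character if and only if it contains the unit bundle, and the complex Real $2$-characters span the Real $2$-class functions. We then treat the corresponding problem in homotopy theory. We disprove, for all $n \geq 2$, Young's conjecture that Real $n$-class functions describe a Real oriented cohomology theory. Without the orientation, we construct a multiplicative cohomology theory with this character theory and the predicted transfers.
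\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite group $\G$ together with a Real structure, that is, an extension
\[
1 \rightarrow \G \rightarrow \Gh \xrightarrow{\pi} \Z_2 \rightarrow 1.
\]
In a Real $2$-representation $\rho$ of $\G$ on a linear category $\cC$, the elements of $\G$ act covariantly and the other elements of $\Gh$ act contravariantly. Young \cite{young} introduced these representations, along with their generalization to categorical groups, and extended to them the character theory of Ganter--Kapranov \cite{gk}, Bartlett \cite{bartlett} and Ganter--Usher \cite{gu}. His main theorem \cite[Theorem 5.4]{young} says that the spaces
\[
\Tr_{\rho}(g) = \mathrm{Nat}(1_{\cC}, \rho(g)), \qquad g \in \G
\]
form a twisted vector bundle over the unoriented loop groupoid of $B\G$. The holonomy of this bundle, the Real $2$-character, is then a Real $2$-class function \cite[Theorem 5.6]{young}. These results give necessary conditions for a bundle or a function to be a character. The purpose of this paper is to give conditions which are necessary and sufficient, and to settle the conjecture in homotopy theory which Young based on his results.

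The theory has since grown in several directions. Rumynin and Young \cite{ry} defined Real categorical characters for arbitrary graded categorical groups and described Real $2$-characters on $2$-vector spaces as marks of a Burnside ring. Noohi and Young \cite{ny} studied the twisted bundles themselves, and Ponto and Wheeler \cite{pw} built a $2$-character theory on bicategorical traces. Closest to our question is the work of Huang, Xu and Zhang \cite{hxz}. Without Real structures, over an algebraically closed field of characteristic zero, they identify the characters of irreducible \emph{semisimple} $2$-representations with Lagrangian algebras in a Drinfeld centre. The algebra in question is Davydov's full centre \cite{davydov}. Semisimple characters satisfy modular invariance, and they do not span the $2$-class functions when $\G$ is non-trivial. We know of no earlier description of the possible characters beyond the semisimple case, with or without Real structures.

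We now explain our results. Composition of natural transformations makes the Real categorical character an algebra, which is commutative up to the action of $\G$ and on which odd elements act by antiautomorphisms. We call this structure a Real crossed algebra; see Theorem \ref{thm:algebra}. Our main result, Theorem \ref{thm:realization}, is that there are no other constraints: \emph{every finite Real crossed algebra is the character of a Real representation on the module category of a finite dimensional algebra.} The field, the finite categorical group and its Real structure are arbitrary, and the representation is explicit.

Forgetting the product gives the sharp form of Young's theorem. When $\vert \Gh \vert$ is invertible in the ground field, a non-zero twisted vector bundle is a Real categorical character if and only if its fibre over the identity has a non-zero $\Gh$-invariant vector (Theorem \ref{thm:bundles}). Over $\mathbb{C}$ this determines the set of all Real $2$-characters and shows that they span the Real $2$-class functions, for every twist (Corollary \ref{cor:span}).

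The second realization problem comes from the theorem of Hopkins, Kuhn and Ravenel \cite{hkr}, which describes the Morava $E$-theory of a classifying space $\mathbf{B}\G$ by functions on commuting $n$-tuples. Young conjectured that, at the prime $2$, Real $n$-class functions describe in the same way a Real oriented cohomology theory, with transfers given by his formulas for Real and hyperbolic induction \cite[Introduction and \S 8]{young}. He showed that the theory $E\mathbb{R}_2$ of Hu and Kriz \cite{hk} is too small. We prove in Theorem \ref{thm:nogo} that, for $n \geq 2$, every Real oriented theory is too small. The orientation is the only obstruction to the character theory itself. In Theorem \ref{thm:spectrum} we construct, for each $n \geq 1$, a multiplicative $\Z_2$-equivariant cohomology theory $R_n^{\bullet}$, a class $t \in R_n^0(\pt)$ and natural ring isomorphisms
\[
R_n^{\bullet}(\mathbf{B}\G)[t^{-1}] \simeq \ClR_{n,2}\big(\G, \cO(\!(t)\!)\big),
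\]
where $\cO$ is the ring of $2$-adic integers. They take transfers to Real and hyperbolic induction, and $2$ is not inverted. The construction rests on the Segal conjecture. It involves choices, and we do not construct twisted forms of $R_n^{\bullet}$. The source of the hyperbolic transfer is the non-equivariant theory underlying $R_n^{\bullet}$. This is not Morava $E$-theory, and Proposition \ref{prop:height} shows that it cannot be.

The paper is organized as follows. Section \ref{sec:background} fixes notation and strictifies Real representations. Section \ref{sec:algebras} introduces Real crossed algebras. In Section \ref{sec:realization} we realize them as characters and deduce the results on bundles and $2$-characters. Section \ref{sec:HKR}, which is independent of Sections \ref{sec:algebras} and \ref{sec:realization}, treats Real equivariant homotopy theory.

\section{Background material}
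\label{sec:background}

\subsection{\texorpdfstring{$\Z_2$}{Z2}-graded groups and Real class functions}

Write $\Z_2 = \{\pm 1\}$. A $\Z_2$-graded group is a homomorphism $\pi: \Gh \rightarrow \Z_2$. Its kernel $\G$ consists of the even elements, and the other elements are odd. Except in Section \ref{sec:HKR}, we assume $\pi$ to be surjective. Real conjugation is the action
\[
\omega \cdot g = \omega g^{\pi(\omega)} \omega^{-1}
\]
of $\Gh$ on $\G$. Its action groupoid $\G \git \Gh$ is the unoriented loop groupoid $\Lambda_{\pi}^{\refl} B\Gh$.

Let $\Gh$ be finite. Denote by $\Gh^{(n)}$ the set of tuples $\mathbf{g} = (g, \omega_2, \dots, \omega_n) \in \G \times \Gh^{n-1}$ in which the $\omega_i$ commute with each other and satisfy $\omega_i \cdot g = g$. The group $\Gh$ acts by Real conjugation on $g$ and by conjugation on the $\omega_i$. For a commutative ring $C$, let $\ClR_{n,2}(\G, C)$ be the ring of invariant $C$-valued functions on the tuples whose entries have $2$-power order. Induction from a subgroup $\Hh \leq \Gh$ is defined by
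\begin{equation}
\label{eq:ind}
\mathrm{ind}_{\Hh}^{\Gh}(\chi)(\mathbf{g}) = \frac{1}{\vert \Hh \vert} \sum_{\substack{\sigma \in \Gh \\ \sigma \cdot \mathbf{g} \in \Hh^{(n)}}} \chi(\sigma \cdot \mathbf{g}).
\end{equation}
This is the Real induction of \cite[\S 8]{young} if $\Hh$ has odd elements, and hyperbolic induction if $\Hh \leq \G \neq \Gh$.

\subsection{Real representations and their characters}
\label{sec:reps}

Fix a field $k$. For a small $k$-linear category $\cC$, let $\mathsf{GL}^{\mathrm{gen}}_k(\cC)$ be the categorical group of covariant and contravariant $k$-linear autoequivalences of $\cC$, graded by variance. Whiskering a natural isomorphism $\phi$ on the left by $\omega$ gives the isomorphism with components $\omega(\phi_x)^{\pi(\omega)}$. Let $\hat{\mathcal{G}}$ be a $\Z_2$-graded categorical group with even part $\mathcal{G}$ and with $\pi_0(\hat{\mathcal{G}}) = \Gh$ finite. A Real representation of $\mathcal{G}$ on $\cC$ is a graded monoidal functor $\rho: \hat{\mathcal{G}} \rightarrow \mathsf{GL}^{\mathrm{gen}}_k(\cC)$ \cite[\S 3.4]{young}. We take monoidal functors to be strictly unital.

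The case studied in \cite[\S 5]{young} is $\hat{\mathcal{G}} = \mathcal{G}(\Gh, \hat{\alpha})$. Its objects are the elements of $\Gh$, its group $\pi_1$ is $k^{\times}$, on which odd elements act by inversion, and its associator is a normalized cocycle $\hat{\alpha} \in Z^3(B\Gh, k^{\times}_{\pi})$. The representation $\rho$ is called linear if $k^{\times}$ acts by scalars. Write $\psi_{\omega_2, \omega_1}: \rho(\omega_2)\rho(\omega_1) \Rightarrow \rho(\omega_2\omega_1)$ for its monoidal constraint. The Real categorical character consists of the spaces $\Tr_{\rho}(g)$ and the maps $\beta_{g,\omega}: \Tr_{\rho}(g) \rightarrow \Tr_{\rho}(\omega \cdot g)$ of \cite[\S 5.2]{young}. In components, with $y = \rho(\omega^{-1})x$,
\begin{equation}
\label{eq:beta}
\beta_{g,\omega}(\phi)_x = \rho(\omega \cdot g)\big((\psi_{\omega,\omega^{-1}})_x\big) \circ \big(\psi_{\omega \cdot g, \omega}^{-1} \psi_{\omega, g^{\pi(\omega)}}\big)_y \circ \rho(\omega)(\phi'_y) \circ (\psi_{\omega,\omega^{-1}}^{-1})_x,
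\end{equation}
where $\phi'_y = \phi_y$ for even $\omega$ and $\phi'_y = (\psi_{g^{-1},g})_y \circ \rho(g^{-1})(\phi_y)$ for odd $\omega$. Young's theorem is the identity
\begin{equation}
\label{eq:young}
\beta_{g, \omega_2\omega_1} = \tau^{\refl}_{\pi}(\hat{\alpha})([\omega_2 \vert \omega_1]g) \; \beta_{\omega_1 \cdot g, \omega_2} \circ \beta_{g, \omega_1},
\end{equation}
where $\tau^{\refl}_{\pi}(\hat{\alpha})$ is the twisted loop transgression of $\hat{\alpha}$. We will not need its formula. By a \emph{twisted vector bundle} we mean a family of finite dimensional spaces $V_g$, $g \in \G$, with isomorphisms $\beta_{g,\omega}: V_g \rightarrow V_{\omega \cdot g}$ satisfying \eqref{eq:young}. These are the finite dimensional modules over the thickened Drinfeld double $D^{\hat{\alpha}}(\G)$. The character of $V$ is the function $(g,\omega) \mapsto \mathrm{tr}(\beta_{g,\omega})$ on $\Gh^{(2)}$. For $V_g = \Tr_{\rho}(g)$ it is the Real $2$-character $\chi_{\rho}$.

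\subsection{Strict models}

Every categorical group is equivalent to the strict categorical group of a crossed module \cite{bl}. Fix such a crossed module $\partial: \N \rightarrow \Fh$ for $\hat{\mathcal{G}}$. Thus $\Fh$ acts on $\N$, with
\[
\partial({}^{\omega}n) = \omega \partial(n) \omega^{-1}, \qquad {}^{\partial n} m = n m n^{-1},
\]
and $\Fh / \partial \N = \Gh$. The objects of the strict categorical group form the group $\Fh$, and its morphisms $(n, \omega): \omega \rightarrow \partial(n)\omega$ form the group $\N \rtimes \Fh$. After pulling back along a surjection from a free group, we may assume that $\Fh$ is free. It is graded through $\Gh$, with even subgroup $\F$. Fix a set theoretic section $s: \Gh \rightarrow \Fh$ with $s(e) = 1$.

\begin{Def}
A strict Real representation on $\cC$ is an action of $\Fh$ on $\cC$ by $k$-linear automorphisms (for even elements) and antiautomorphisms (for odd elements), together with natural isomorphisms $u(n): 1_{\cC} \Rightarrow \partial n$, $n \in \N$, such that
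\begin{equation}
\label{eq:strict}
u(nm)_x = u(n)_{\partial(m)x} \circ u(m)_x, \qquad u({}^{\omega}n)_{\omega x} = \omega(u(n)_x)^{\pi(\omega)}.
\end{equation}
\end{Def}

This is the same as a strict graded monoidal functor to $\mathsf{GL}^{\mathrm{gen}}_k(\cC)$, the morphism $(n,\omega)$ acting with components $u(n)_{\omega x}$. The next lemma is standard; compare \cite{noohi} and \cite{ry}.

\begin{Lem}
\label{lem:strict}
Every Real representation on a small $k$-linear category is equivalent to a strict one.
\end{Lem}

\begin{proof}
Replace $\cC$ by a skeleton, so that its autoequivalences are isomorphisms. Regard $\rho$ as a monoidal functor on the strict model. The triples $(\omega, a, \iota)$, with $\omega \in \Fh$ and $\iota: \rho(\omega) \Rightarrow a$ a morphism of $\mathsf{GL}^{\mathrm{gen}}_k(\cC)$, form a group with product $(\omega\omega', aa', (\iota \otimes \iota') \psi_{\omega,\omega'}^{-1})$. This group surjects onto the free group $\Fh$. A homomorphic section is a monoidal isomorphism from $\rho$ to a strict monoidal functor.
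\end{proof}

\section{Real crossed algebras}
\label{sec:algebras}

\subsection{Basic definitions}

The following notion is modelled on Turaev's crossed algebras \cite{turaev} and their unoriented versions \cite{youngHFT}. We require neither a Frobenius form nor that $f$ act trivially in degree $f$.

\begin{Def}
A Real crossed algebra is a unital associative $\F$-graded $k$-algebra $B = \bigoplus_{f \in \F} B_f$ with a $k$-linear action of $\Fh$ and a homomorphism $u: \N \rightarrow B^{\times}$ such that
\begin{enumerate}[label=(\roman*)]
\item $\omega(B_f) = B_{\omega \cdot f}$, even elements act by algebra automorphisms and odd elements act by antiautomorphisms,
\item $ab = f(b)a$ for all $a \in B_f$ and $b \in B$, and
\item $u(n) \in B_{\partial n}$ and $\omega(u(n)) = u({}^{\omega}n)^{\pi(\omega)}$.
\end{enumerate}
It is finite if each $B_f$ is finite dimensional. When $\hat{\mathcal{G}} = \mathcal{G}(\Gh,\hat{\alpha})$, it is linear if $u(z) = z 1_B$ for all $z \in \ker \partial = k^{\times}$.
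\end{Def}

Multiplication by $u(n)$ shows that $\dim B_f$ depends only on the image of $f$ in $\G$. We put $d(B) = \sum_{g \in \G} \dim B_{s(g)}$. Axioms (ii) and (iii) give
\begin{equation}
\label{eq:move}
a \, u(n) = u({}^f n) \, a, \qquad \partial(n)(a) = u(n) \, a \, u(n)^{-1}, \qquad a \in B_f.
\end{equation}

The action of odd elements can be modified by the ribbon twist. This is needed to match the convention in \eqref{eq:beta}.

\begin{Lem}
\label{lem:twist}
Let $B$ be a Real crossed algebra. For $a \in B_f$, set $\omega * a = \omega(a)$ if $\omega$ is even and $\omega * a = \omega f^{-1}(a)$ if $\omega$ is odd. With the action $*$ and the same map $u$, the algebra $B$ is again a Real crossed algebra, denoted by $B^{\flat}$.
\end{Lem}

\begin{proof}
Define a degree preserving linear bijection by $\theta(a) = f(a)$ for $a \in B_f$. For $b \in B_h$, two applications of (ii) give
\[
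\theta(ab) = f\big(h(a)h(b)\big) = f\big(h(b)a\big) = f(h(b)) f(a) = f(a)h(b).
\]
Hence $\theta$ is an algebra automorphism. It fixes each invertible homogeneous element $a$, since $aa = \theta(a)a$. By (i), we have $\theta\omega = \omega\theta^{\pi(\omega)}$. It follows that replacing each odd $\omega$ by $\omega\theta^{-1}$ defines an action, and that this action satisfies (i)--(iii).
\end{proof}

\subsection{The character as an algebra}

Let $\Fh$ act on $\cC$ by automorphisms and antiautomorphisms. Put $T_f = \mathrm{Nat}(1_{\cC}, f)$ and $T(\cC) = \bigoplus_{f \in \F} T_f$. For $a \in T_f$ and $b \in T_h$, define $ab \in T_{fh}$ by
\[
(ab)_x = a_{hx} \circ b_x.
\]
Let $\omega(a) \in T_{\omega \cdot f}$ be the transformation whose components are the morphisms $\omega(a_x)$. The source of $\omega(a_x)$ is $\omega x$ if $\omega$ is even and $\omega f x$ if $\omega$ is odd.

\begin{Thm}
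\label{thm:algebra}
For each strict Real representation on $\cC$, both $T(\cC)$ and $\Tr(\cC) := T(\cC)^{\flat}$ are Real crossed algebras.

When $\hat{\mathcal{G}} = \mathcal{G}(\Gh,\hat{\alpha})$, there are elements $n_{g,\omega} \in \N$, independent of the representation and satisfying $\partial(n_{g,\omega})(s(\omega) \cdot s(g)) = s(\omega \cdot g)$, such that the Real categorical character is given by
\begin{equation}
\label{eq:compare}
\Tr_{\rho}(g) = \Tr(\cC)_{s(g)}, \qquad \beta_{g,\omega}(\phi) = u(n_{g,\omega}) \, (s(\omega) * \phi).
\end{equation}
\end{Thm}

\begin{proof}
The components of a product are composites of components of its factors. Hence the product is associative, even elements preserve it and odd elements reverse it. This is (i). Naturality of $a \in T_f$ gives $a_{hx} \circ b_x = f(b_x) \circ a_x$, which is (ii). Equations \eqref{eq:strict} say that $u$ is a homomorphism satisfying (iii). Lemma \ref{lem:twist} then applies to $T(\cC)$.

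For the second statement, extend $s$ to a monoidal equivalence from $\mathcal{G}(\Gh,\hat{\alpha})$ to the strict model which is the identity on $k^{\times}$. Then $\rho(\omega) = s(\omega)$, and the components of $\psi_{\omega_2,\omega_1}$ are components of some $u(n)$, with $n$ depending only on this equivalence and on $\omega_1, \omega_2$. The subgroup $u(\N)$ is stable under $\Fh$ by (iii). Equation \eqref{eq:beta} therefore reads
\[
\beta_{g,\omega}(\phi) = u(n_1) \, \sigma(\phi) \, u(n_2),
\]
where $\sigma = s(\omega)$ for even $\omega$, $\sigma = s(\omega)s(g^{-1})$ for odd $\omega$, and $n_1$, $n_2$ are independent of $\rho$ and $\phi$. In the odd case $\sigma \in \partial(\N) s(\omega)s(g)^{-1}$. Equations \eqref{eq:move} now bring this expression to the form \eqref{eq:compare}. Each step preserves degrees, which gives the equation for $\partial(n_{g,\omega})$.
\end{proof}

In view of Lemma \ref{lem:strict} and equation \eqref{eq:compare}, we also call $\Tr(\cC)$ the Real categorical character. A finite abelian category is one which is equivalent to the category of finite dimensional modules over a finite dimensional algebra $A$. Its character is finite, since a natural transformation out of the identity functor is determined by its value on the free module $A$.

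\section{Realization of Real categorical characters}
\label{sec:realization}

\begin{Thm}
\label{thm:realization}
Let $k$ be a field and let $\mathcal{G}$ be a finite categorical group with Real structure. Up to isomorphism, the Real categorical characters of strict Real representations of $\mathcal{G}$ on finite abelian $k$-linear categories are exactly the finite Real crossed algebras.

More precisely, for each finite Real crossed algebra $B$ there is a strict Real representation on a category $\cA_B$ with $\Tr(\cA_B) \simeq B$. The category $\cA_B$ is equivalent to that of finite dimensional modules over an algebra of dimension $2\vert \G \vert(\vert \G \vert + 1)\, d(B)$. If $B$ is linear, then so is the representation.
\end{Thm}

One inclusion was proved in Section \ref{sec:algebras}. We prove the other in two steps.

\subsection{Crossed path categories}

Let $Q$ be the following orientation of a Cayley graph. Its vertex set is $\Fh$. For each $x \in \Fh$ and $r \in s(\Gh \setminus \G)$ there is an arrow $\gamma_{x,r}$ joining $x$ and $xr$, directed from its even end to its odd end. Each even vertex is the source of $2\vert \G \vert$ arrows, and every path has length zero or one. The rule $\omega(\gamma_{x,r}) = \gamma_{\omega x, r}$ defines an action of $\Fh$ on $Q$ in which odd elements reverse the arrows.

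Let $B$ be a finite Real crossed algebra, and put $B_{\omega} = 0$ for odd $\omega$. Define a category $\cC_B$ with object set $\Fh$ by
\[
\cC_B(x,y) = \bigoplus_{p: x \rightarrow z} B_{yz^{-1}} \otimes p,
\]
the sum running over the paths with source $x$. Composition is given by
\[
(b \otimes q) \circ (a \otimes p) = ba \otimes f^{-1}(q)p, \qquad a \in B_f.
\]
It is associative: for $b \in B_h$, both ways of composing with a third morphism $c \otimes q'$ give $cba \otimes (hf)^{-1}(q') f^{-1}(q) p$.

For $a \in B_f$, write $a_x: x \rightarrow fx$ for $a \otimes 1_x$. As a linear category, $\cC_B$ is generated by these morphisms and the arrows $\gamma: x \rightarrow z$ of $Q$. The relations are that $a_x$ is linear in $a$, that the unit of $B$ gives identity morphisms, and
\begin{equation}
\label{eq:relations}
b_{fx} \circ a_x = (ba)_x, \qquad a_z \circ \gamma = f(\gamma) \circ a_x.
\end{equation}
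Indeed, these relations hold in $\cC_B$, and they bring each word to the form $a_z \circ p$.

\begin{Lem}
\label{lem:path}
The category $\cC_B$ carries a strict Real representation such that $a \mapsto (a_x)_x$ is an isomorphism $B \simeq T(\cC_B)$ of Real crossed algebras.
\end{Lem}

\begin{proof}
Let $\omega$ act on objects and arrows as it does on $Q$. Let it send $a_x$ to $\omega(a)_{\omega x}$ if it is even and to $\omega(a)_{\omega f x}$ if it is odd. The first relation in \eqref{eq:relations} is preserved by axiom (i). The second is clearly preserved by even elements. An odd element, which reverses composition, sends it to
\[
\omega(\gamma) \circ \omega(a) = \omega(a) \circ \omega f(\gamma),
\]
where we omit subscripts. This is the second relation for the element $\omega(a) \in B_{\omega f^{-1}\omega^{-1}}$ and the arrow $\omega f(\gamma)$. Hence $\Fh$ acts on $\cC_B$.

The family $(a_x)_x$ is natural with respect to arrows by \eqref{eq:relations}, and with respect to the morphisms $b_x$ by axiom (ii). We obtain an injective equivariant homomorphism $B \rightarrow T(\cC_B)$. The images of the elements $u(n)$ satisfy \eqref{eq:strict} by axiom (iii).

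It remains to prove surjectivity. Let $\phi \in T_f$. As $x$ and $fx$ have the same parity, we have $\phi_x = a^x \otimes 1_x$ for a unique $a^x \in B_f$. Naturality with respect to an arrow $\gamma: x \rightarrow z$ reads $a^z \otimes \gamma = a^x \otimes \gamma$. Thus $a^{xr} = a^x$ for all $x \in \Fh$ and $r \in s(\Gh \setminus \G)$. Naturality with respect to $u(n)_x$ gives
\[
a^{\partial(n)x} u(n) = f(u(n)) a^x = a^x u(n),
\]
so that $a^x$ depends only on the image of $x$ in $\Gh$. Since the odd elements generate $\Gh$, the function $x \mapsto a^x$ is constant.
\end{proof}

\subsection{Module categories}

Let $\mathsf{vect}_k$ be the category of the spaces $k^m$, $m \geq 0$, and let $D$ be its contravariant involution given by transposition of matrices. Define $\cA_B$ to be the category of linear functors $M: \cC_B^{\mathrm{op}} \rightarrow \mathsf{vect}_k$. The group $\Fh$ acts on $\cA_B$ by
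\[
\omega M = M \circ \omega^{-1} \quad (\omega \text{ even}), \qquad \omega M = D \circ M \circ \omega^{-1} \quad (\omega \text{ odd}).
\]
Odd elements act contravariantly.

\begin{proof}[Proof of Theorem \ref{thm:realization}]
The morphisms $u(n)_x$ show that each object of $\cC_B$ is isomorphic to one in $s(\Gh)$. Hence $\cA_B$ is equivalent to the category of finite dimensional right modules over $\bigoplus_{x,y \in s(\Gh)} \cC_B(x,y)$. There are $2\vert \G \vert + 2\vert \G \vert^2$ paths with source in $s(\Gh)$, and each contributes $d(B)$ to the dimension of this algebra.

For $a \in B_f$, define $\tilde{a}: 1_{\cA_B} \Rightarrow f$ by
\[
\tilde{a}_{M,x} = M(a_{f^{-1}x}): M(x) \rightarrow M(f^{-1}x).
\]
The representable functors lie in $\cA_B$, up to isomorphism. By the Yoneda lemma, a family of maps $M(x) \rightarrow M(f^{-1}x)$ which is natural in $M$ and $x$ comes from a unique natural family of morphisms $f^{-1}x \rightarrow x$. Lemma \ref{lem:path} thus shows that $a \mapsto \tilde{a}$ is a graded linear bijection $B \rightarrow T(\cA_B)$.

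For $b \in B_h$, the map $(\tilde{a}\tilde{b})_{M,x}$ is the value of $M$ on $b_{h^{-1}x} \circ h^{-1}(a_{f^{-1}x})$. This morphism is the component with target $x$ of $b\, h^{-1}(a) = ab$. The bijection is therefore multiplicative.

We claim that $\omega * \tilde{a} = \widetilde{\omega(a)}$. For even $\omega$, we have
\[
(\omega * \tilde{a})_{M,x} = \tilde{a}_{\omega^{-1}M, \omega^{-1}x} = M\big(\omega(a_{f^{-1}\omega^{-1}x})\big).
\]
For odd $\omega$, the component of $\omega * \tilde{a}$ at $M$ is $\omega f^{-1}(\tilde{a}_{\omega^{-1}M})$, so that
\[
(\omega * \tilde{a})_{M,x} = D\big(\tilde{a}_{\omega^{-1}M, f\omega^{-1}x}\big) = D\big((\omega^{-1}M)(a_{\omega^{-1}x})\big) = M\big(\omega(a_{\omega^{-1}x})\big).
\]
In both cases $M$ is applied to the component of $\omega(a)$ with target $x$. This proves the claim.

The elements $\widetilde{u(n)}$ are invertible and homogeneous. As in the proof of Lemma \ref{lem:twist}, they are fixed by $\theta$, and so the two actions of $\Fh$ agree on them. They therefore satisfy \eqref{eq:strict}, and they define a strict Real representation with $\Tr(\cA_B) = T(\cA_B)^{\flat} \simeq B$. If $B$ is linear, then $\widetilde{u(z)}$ is multiplication by $z$.
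\end{proof}

\begin{Rem}
The same proof realizes every finite crossed algebra without Real structure as a categorical character in the sense of \cite{gk} and \cite{gu}. One omits the odd elements and uses the quiver with vertices $\F \times \{0,1\}$ and arrows $(x,0) \rightarrow (x s(g), 1)$, $g \in \G$.
\end{Rem}

\subsection{Twisted vector bundles}

For the rest of this section, let $\hat{\mathcal{G}} = \mathcal{G}(\Gh,\hat{\alpha})$. The unit bundle $\mathbf{1}$ has fibre $k$ over $e$, with all $\beta_{e,\omega}$ equal to the identity, and has zero fibres elsewhere.

\begin{Thm}
\label{thm:bundles}
For each twisted vector bundle $V$, the bundle $\mathbf{1} \oplus V$ is the Real categorical character of a linear Real representation on a finite abelian category.

If $\vert \Gh \vert$ is invertible in $k$, then a non-zero twisted vector bundle is the Real categorical character of a linear Real representation if and only if its fibre over $e$ contains a non-zero $\Gh$-invariant vector.
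\end{Thm}

We first express twisted bundles in terms of the crossed module. Real conjugation by $\Fh$ acts on the groupoid with objects $\F$ and morphisms $\N \rtimes \F$, since multiplication and inversion in a strict categorical group are functors. Explicitly, $\omega \cdot (n,f) = (\omega_f(n), \omega \cdot f)$, where
\[
\omega_f(n) = {}^{\omega}n \quad (\omega \text{ even}), \qquad \omega_f(n) = {}^{\omega f^{-1}}n^{-1} \quad (\omega \text{ odd}).
\]
A \emph{crossed space} is an $\F$-graded vector space $W$, finite dimensional in each degree, with linear actions of $\Fh$ and $\N$ such that $\omega(W_f) = W_{\omega \cdot f}$, $nW_f = W_{\partial(n)f}$, the subgroup $k^{\times} \leq \N$ acts by scalars, and
\begin{equation}
\label{eq:space}
\omega(nw) = \omega_f(n) \, \omega(w), \qquad \partial(n)(w) = n \, {}^f n^{-1} w, \qquad w \in W_f.
\end{equation}
Following \eqref{eq:compare}, we associate to $W$ the spaces $W_{s(g)}$ and the maps $\beta_{g,\omega}(w) = n_{g,\omega} \, s(\omega)(w)$.

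\begin{Lem}
\label{lem:spaces}
There is a $k^{\times}$-valued $2$-cocycle $c$ on $\G \git \Gh$ for which this construction is an equivalence from crossed spaces to families satisfying \eqref{eq:young} with $c$ in place of $\tau^{\refl}_{\pi}(\hat{\alpha})$.
\end{Lem}

\begin{proof}
We use the loop groupoid of \cite[\S 7]{ry}. Let $\mathfrak{M}$ have objects $\F$ and morphisms $[n,\omega]: f \rightarrow \partial(n)(\omega \cdot f)$, with composition
\[
[n',\omega'][n,\omega] = [n' \, \omega'_{\omega \cdot f}(n), \omega'\omega].
\]
The morphisms $[z,1]$, $z \in k^{\times}$, are central. For $m \in \N$, the morphism $\kappa_f(m) = [{}^f m \, m^{-1}, \partial m]$ is an automorphism of $f$ which depends only on $\partial m$. The crossed module identities give $\kappa_f(m')\kappa_f(m) = \kappa_f(m'm)$ and
\[
[n,1]\kappa_f(m) = \kappa_{\partial(n)f}(m)[n,1], \qquad [1,\omega]\kappa_f(m) = \kappa_{\omega \cdot f}({}^{\omega}m)[1,\omega].
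\]
For the last equation with $\omega$ odd, put $l = {}^f m \, m^{-1}$ and $h = \partial(m) \cdot f$. Then $\partial(l)h = f$, whence ${}^{h^{-1}}l^{-1} = {}^{f^{-1}}l^{-1} = {}^{f^{-1}}m \, m^{-1}$, as required. The $\kappa_f(m)$ thus form a normal subgroupoid. Let $\mathfrak{L}$ be the quotient. By \eqref{eq:space}, crossed spaces are the functors from $\mathfrak{L}$ to finite dimensional vector spaces on which $k^{\times}$ acts by scalars.

Consider the projection $\mathfrak{L} \rightarrow \G \git \Gh$. A morphism $f \rightarrow f'$ lying over $\omega \in \Gh$ has a unique representative of the form $[n, s(\omega)]$. If $\omega$ takes the image of $f$ to that of $f'$, then the possible $n$ form a coset of $\ker \partial = k^{\times}$. Hence the morphisms $[n_{g,\omega}, s(\omega)]: s(g) \rightarrow s(\omega \cdot g)$ compose as in $\G \git \Gh$, up to a $2$-cocycle $c$, and their scalar multiples exhaust the full subgroupoid on $s(\G)$. This subgroupoid is equivalent to $\mathfrak{L}$.
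\end{proof}

Let $I$ be the quotient of the group algebra $k[\N]$ in which each $z \in k^{\times} \leq \N$ is identified with the scalar $z$. Grade $I$ by $\partial$, and set $u(n) = n$ and $\omega(n) = ({}^{\omega}n)^{\pi(\omega)}$. The action is well-defined because ${}^{\omega}z = z^{\pi(\omega)}$. Axiom (ii) is the identity $nm = {}^{\partial n}m \, n$. Thus $I$ is a linear Real crossed algebra. It is one dimensional in the degrees lying in $\partial \N$ and zero otherwise.

\begin{Lem}
\label{lem:squarezero}
For each crossed space $W$, the sum $I \oplus W$ is a finite linear Real crossed algebra in which $W$ is an ideal of square zero.
\end{Lem}

\begin{proof}
The space $W$ is a left $I$-module. For $w \in W_f$, set $wn = {}^f n \, w$. Then
\[
(mw)n = {}^{\partial(m)f}n \, m w = m \, {}^f n \, w = m(wn).
\]
It follows that $(wn)n' = {}^f n \,(wn') = w(nn')$. Hence $W$ is a graded bimodule, and we can form the square zero extension. Axiom (ii) holds for the pair $(w,n)$ by definition, and for the pair $(n,w)$ by the second equation of \eqref{eq:space}. The first equation shows that even elements act by automorphisms. For odd $\omega$, since $\omega(w)$ has degree $\omega f^{-1}\omega^{-1}$, it gives
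\[
\omega(nw) = {}^{\omega f^{-1}}n^{-1} \omega(w) = \omega(w) \, {}^{\omega}n^{-1}, \qquad \omega(wn) = \omega({}^f n \, w) = {}^{\omega}n^{-1} \omega(w).
\]
So odd elements act by antiautomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
By Theorems \ref{thm:algebra} and \ref{thm:realization} and Lemma \ref{lem:squarezero}, the family associated to $I \oplus W$ is a Real categorical character for each crossed space $W$. Choose $W$ with all $W_{s(g)}$ non-zero, for example that corresponding to the regular module of the $c$-twisted groupoid algebra. Comparing Lemma \ref{lem:spaces} with \eqref{eq:young} shows that $c = \tau^{\refl}_{\pi}(\hat{\alpha})$. Every twisted vector bundle $V$ therefore comes from a crossed space $W$.

By \eqref{eq:beta}, the identity transformation in $\Tr_{\rho}(e)$ is fixed by all $\beta_{e,\omega}$. In particular, the bundle associated to $I$ is $\mathbf{1}$. This proves the first statement.

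If a character is non-zero, then so is the identity transformation, which is the required invariant vector. Conversely, the object $e$ is a connected component of $\G \git \Gh$, over which the twist is trivial. By Maschke's theorem, a bundle with a non-zero invariant vector over $e$ has the form $\mathbf{1} \oplus V$.
\end{proof}

\subsection{Real \texorpdfstring{$2$}{2}-characters}

Let $k = \mathbb{C}$. Twisted Real $2$-class functions are the flat sections of the transgression of $\tau^{\refl}_{\pi}(\hat{\alpha})$ to the loop groupoid of $\Lambda^{\refl}_{\pi}B\Gh$. Let $\chi_0, \dots, \chi_r$ be the characters of the irreducible twisted vector bundles, with $\chi_0$ that of $\mathbf{1}$. They form a basis of the twisted Real $2$-class functions \cite[Theorem 11]{willerton}.

\begin{Cor}
\label{cor:span}
The non-zero Real $2$-characters of linear Real representations are exactly the functions
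\[
m_0\chi_0 + \cdots + m_r\chi_r, \qquad m_i \in \Z_{\geq 0}, \quad m_0 \geq 1.
\]
Each is realized on a finite abelian category. In particular, Real $2$-characters generate the character group of $D^{\hat{\alpha}}(\G)$ and span the twisted Real $2$-class functions.
\end{Cor}

\begin{proof}
Twisted vector bundles are completely reducible, so the first two statements follow from Theorem \ref{thm:bundles}. For the last, write $\chi_i = (\chi_0 + \chi_i) - \chi_0$.
\end{proof}

\begin{Ex}
On a $2$-vector space, both $\chi_{\rho}(g,e)$ and $\chi_{\rho}(e,g)$ count the simple objects fixed by $g \in \G$; see \cite[\S 5.3]{young}. On the other hand, $\chi_0(g,e) = 0$ and $\chi_0(e,g) = 1$ for $g \neq e$. Corollary \ref{cor:span} therefore fails for semisimple categories whenever $\G$ is non-trivial.
\end{Ex}

\section{Real Hopkins--Kuhn--Ravenel characters}
\label{sec:HKR}

In this section gradings may be trivial. To a finite $\Z_2$-graded group we associate the free $\Z_2$-space
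\[
X_{\Gh} = \mathbf{E}\Gh \times_{\Gh} \Z_2.
\]
If the grading is non-trivial, then this is $\mathbf{B}\G$, viewed as a double cover of $\mathbf{B}\Gh$. If it is trivial, then this is $\Z_2 \times \mathbf{B}\G$, whose equivariant cohomology is the underlying non-equivariant cohomology of $\mathbf{B}\G$. A subgroup $\Hh \leq \Gh$ gives a finite cover $X_{\Hh} \rightarrow X_{\Gh}$ and hence a transfer.

\subsection{Obstructions}

Let $n \geq 2$ and let $C$ be a non-zero commutative ring in which $2$ is invertible. A $\Z_2$-equivariant ring spectrum is Real oriented if it receives a ring map from the Real cobordism spectrum $M\mathbb{R}$. The conjecture of \cite{young} asks for such a spectrum with a character map which becomes an isomorphism after extension of scalars to a ring $C$ of this kind. Already surjectivity is impossible.

\begin{Thm}
\label{thm:nogo}
Let $R$ be Real oriented. Let $\G$ have order two and let $\Gh = \G \times \Z_2$. If an additive map $\chi: R^{\bullet}(X_{\Gh}) \rightarrow \ClR_{n,2}(\G, C)$ commutes with the graded automorphisms of $\Gh$, then its image does not span the target over $C$.
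\end{Thm}

\begin{proof}
Restriction is an isomorphism $\pi_0^{\Z_2}M\mathbb{R} \simeq \pi_0 MU = \Z$ \cite{hk}. Hence the transfer of $1$ from the underlying theory equals $2$ in $M\mathbb{R}$, and so in $R$. By the projection formula, $2a = \mathrm{tr}(\mathrm{res}\, a)$ for every $a \in R^{\bullet}(X_{\Gh})$.

Let $z$ and $\varsigma$ generate $\G$ and $\Z_2$, and let $\nu$ be the automorphism with $\nu(z) = z$ and $\nu(\varsigma) = z\varsigma$. The induced self-map of $X_{\Gh} = \mathbf{B}\G$ is non-equivariantly homotopic to the identity. Thus $\mathrm{res}\, \nu^*a = \mathrm{res}\, a$, and so $2\nu^*a = 2a$. It follows that $\chi(a)$ takes the same value at $(e, \varsigma, e, \dots, e)$ and $(e, z\varsigma, e, \dots, e)$. These tuples lie in different orbits, because $\Gh$ acts trivially on $\Gh^{(n)}$.
\end{proof}

There is also an obstruction to finite chromatic height. Let $L_m$ denote localization with respect to Morava $E$-theory of height $m$ at the prime $2$.

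\begin{Prop}
\label{prop:height}
Let $R$ be a $\Z_2$-equivariant ring spectrum whose underlying spectrum is $L_m$-local for some $m$. There are no ring homomorphisms $\chi: R^0(X_{\Gh}) \rightarrow \ClR_{n,2}(\G,C)$, defined for all $\Gh$, which take all transfers to the maps \eqref{eq:ind}.
\end{Prop}

\begin{proof}
Let $\Gh$ be dihedral of order eight, with $\G = \langle g \rangle$ cyclic and $\varsigma$ odd. Mathew, Naumann and Noel \cite{mnn} prove that, after inverting $\vert \Gh \vert$, the group $(L_mS)^0(\mathbf{B}\Gh)$ is generated by transfers from abelian subgroups. As a map of spectra with $\Z_2$-action, the unit of $R$ factors through $L_mS$ with the trivial action. Since $X_{\Gh}$ is free, some power of $2$ in $R^0(X_{\Gh})$ is therefore a sum of transfers from abelian subgroups. Each tuple in the orbit of $\mathbf{g} = (g, \varsigma, e, \dots, e)$ generates $\Gh$. By \eqref{eq:ind}, the characters of these transfers vanish at $\mathbf{g}$. A power of $2$ is then zero in $C$, a contradiction.
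\end{proof}

\begin{Rem}
Properties (i)--(iii) of \cite[\S 8]{young} ask in addition that hyperbolic induction come from a map of cohomology theories and that $R^{\bullet}(\pt)$ map to constant class functions. For $n \geq 2$ these two requirements are incompatible. If $\Gh = \Z_2$, then the hyperbolic induction of $1$ would be pulled back from a point, whereas \eqref{eq:ind} gives the value $2$ at $(e, \dots, e)$ and $0$ elsewhere. In the next theorem, $R^{\bullet}(\pt)$ maps instead to the Real $n$-class functions on the trivial group.
\end{Rem}

\subsection{The realization theorem}

Recall that $\cO$ denotes the $2$-adic integers. Let $\mathcal{S}$ be the stable $\infty$-category of $2$-complete spectra with $\Z_2$-action. We write $\otimes$ for the completed smash product, $\mathbb{S}$ for its unit and $[-,-]$ for homotopy classes of maps. For a $\Z_2$-space $X$, let $\mathbb{S}X \in \mathcal{S}$ be the completion of $\Sigma^{\infty}_+X$. A commutative ring $R$ in the homotopy category of $\mathcal{S}$ defines a multiplicative equivariant cohomology theory $R^d(X) = [\mathbb{S}X, \Sigma^d R]$, represented by a Borel complete genuine $\Z_2$-spectrum.

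\begin{Thm}
\label{thm:spectrum}
For each $n \geq 1$ there are a homotopy commutative ring $R_n \in \mathcal{S}$, a class $t \in R_n^0(\pt)$ and, for all finite $\Z_2$-graded groups $\Gh$, ring isomorphisms
\[
\chi: R_n^{\bullet}(X_{\Gh})[t^{-1}] \xrightarrow{\sim} \ClR_{n,2}\big(\G, \cO(\!(t)\!)\big),
\]
the target being placed in degree zero. They are natural in $\Gh$, and they take the transfer from each subgroup $\Hh \leq \Gh$ to the map \eqref{eq:ind}.
\end{Thm}

For trivially graded groups, the theorem describes the underlying theory of $R_n$ by ordinary $n$-class functions. The proof has two parts. We first extend class functions to a cohomological functor on the spectra which are finitely built from classifying spaces. We then approximate this functor by such spectra. Since the cohomology of $\mathbf{B}\G$ commutes with products of spectra, but not with filtered colimits, we assemble the approximations into a completed Rees construction with parameter $t$.

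\subsection{Class functions as a cohomological functor}

Let $\mathcal{X}$ be the class of spaces with $\Z_2$-action whose underlying space is equivalent to a finite disjoint union of classifying spaces of finite $2$-groups. We consider these up to equivariant maps which are underlying equivalences. They are the finite disjoint unions of spaces $X_{\Ph}$ with $\Ph$ a graded $2$-group, and so form countably many equivalence classes. The class $\mathcal{X}$ contains the point and is closed under finite products and finite covers.

Let $\mathsf{A}$ be the Burnside category of $\mathcal{X}$. The module $\mathsf{A}(X,Y)$ is obtained by tensoring with $\cO$ the Grothendieck group of equivariant spans $X \xleftarrow{p} Z \xrightarrow{q} Y$ in which $p$ is a finite cover, possibly with empty fibres. Composition is by homotopy pullback, and the Cartesian product makes $\mathsf{A}$ symmetric monoidal. Stable transfers are compatible with sums, composition, base change and products. Sending a span to the transfer of $p$ followed by $q$ therefore defines a symmetric monoidal functor from $\mathsf{A}$ to the homotopy category of $\mathcal{S}$.

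We use the following form of the Segal conjecture, due to May, Snaith and Zelewski \cite{msz} and based on the work of Carlsson \cite{carlsson} and Lewis--May--McClure \cite{lmm}. Let $1 \rightarrow \Pi \rightarrow \Gamma \rightarrow \mathsf{K} \rightarrow 1$ be an extension of finite $2$-groups and let $B(\Pi;\Gamma)$ be the classifying $\mathsf{K}$-space of principal $(\Pi;\Gamma)$-bundles. Then the map from the fixed points to the homotopy fixed points of the genuine $\mathsf{K}$-spectrum $\Sigma^{\infty}_+B(\Pi;\Gamma)$ is a $2$-adic equivalence.

\begin{Lem}
\label{lem:segal}
For $X, Y \in \mathcal{X}$, the $\cO$-module $[\Sigma^d\mathbb{S}X, \mathbb{S}Y]$ is finitely generated for all $d$, vanishes for $d < 0$ and equals $\mathsf{A}(X,Y)$ for $d = 0$.
\end{Lem}

\begin{proof}
We may take $X = X_{\Ph}$. The mapping spectrum is then $(\mathbb{S}Y)^{h\Ph}$, with $\Ph$ acting through $\pi$. The $\Ph$-space $\mathrm{Map}(\mathbf{E}\Ph, Y)$ has $\mathsf{K}$-fixed points $Y^{h\mathsf{K}}$. It is equivalent to a finite disjoint union of spaces induced from spaces $B(\Pi;\Gamma)$, where $\Pi$ is the fundamental group of a component of $Y$ and $\Gamma/\Pi$ is the stabilizer of that component. The Segal conjecture and the tom Dieck splitting \cite[\S V.11]{lms} give
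\[
(\mathbb{S}Y)^{h\Ph} \simeq \bigoplus_{(\mathsf{K})} \Big(\Sigma^{\infty}_+ (Y^{h\mathsf{K}})_{hW\mathsf{K}}\Big)^{\wedge}_2.
\]
The sum runs over conjugacy classes of subgroups of $\Ph$, and $W\mathsf{K}$ is the Weyl group. Each space on the right is the classifying space of a finite groupoid. This proves the first two statements. The components of these spaces index a basis of $\pi_0$. They also index the indecomposable spans $X_{\Ph} \leftarrow X_{\mathsf{K}} \rightarrow Y$, and each basis element is the stable map defined by the corresponding span.
\end{proof}

Write $\Lambda$ for the free loop space and put
\[
L(X) = \Lambda^{n-1}\big((\Lambda X)_{h\Z_2}\big),
\]
where $\Z_2$ acts on $X$ and, by reflection, on the circle. We have $\Lambda X_{\Gh} \simeq (\G \times \Z_2) \git \Gh$, with involution $(g,\epsilon) \mapsto (g^{-1}, -\epsilon)$. The map $(g,\epsilon) \mapsto g^{\epsilon}$ identifies the quotient with the Real conjugation groupoid. Hence $L(X_{\Gh}) \simeq \Gh^{(n)} \git \Gh$, naturally in $\Gh$.

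For $X \in \mathcal{X}$, let $\Phi(X)$ be the ring of $\cO$-valued functions on the finite set $\pi_0L(X)$. The functor $L$ preserves disjoint unions, homotopy pullbacks and finite covers, since free loop spaces and homotopy orbits do. Pulling back along $L(q)$ and summing over the fibres of $L(p)$ therefore makes $\Phi$ an $\cO$-linear functor on $\mathsf{A}^{\mathrm{op}}$. For the cover $X_{\Hh} \rightarrow X_{\Gh}$, the fibre over $\mathbf{g}$ is $\{\Hh\sigma \mid \sigma \cdot \mathbf{g} \in \Hh^{(n)}\}$, so that summation is given by \eqref{eq:ind}. The fibres of $L(p \times p')$ are products of fibres of $L(p)$ and $L(p')$. Hence the external product $\Phi(X) \times \Phi(Y) \rightarrow \Phi(X \times Y)$ is natural on $\mathsf{A}$. It is unital, associative and commutative.

Let $\mathcal{B} \subset \mathcal{S}$ be the thick subcategory generated by the objects $\mathbb{S}X$, $X \in \mathcal{X}$. It is closed under $\otimes$. By Lemma \ref{lem:segal}, the $\cO$-module $[M,M']$ is finitely generated for all $M, M' \in \mathcal{B}$.

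\begin{Lem}
\label{lem:extend}
The functor $\Phi$ extends to a cohomological functor on $\mathcal{B}$ such that $\Phi(\Sigma^d\mathbb{S}X) = 0$ for $d \neq 0$. The external products extend to natural products $\Phi(M) \times \Phi(M') \rightarrow \Phi(M \otimes M')$ which are bilinear, unital, associative and commutative.
\end{Lem}

\begin{proof}
The symmetric monoidal stable $\infty$-category $\mathcal{D} = \mathrm{Ind}(\mathcal{B})$ is compactly generated by the objects $\mathbb{S}X$. By Lemma \ref{lem:segal}, the mapping spectra between them are connective. Such a set of generators defines a $t$-structure (see \cite[\S 4.5]{bondarko}) with the following properties. The homotopy objects of $M$ are the functors $\pi_dM: X \mapsto [\Sigma^d\mathbb{S}X, M]$. The connective objects are generated by the $\mathbb{S}X$ under colimits and extensions. The functor $\pi_0$ identifies the heart with the category of additive functors from $\mathsf{A}^{\mathrm{op}}$ to abelian groups. Let $H$ be the object of the heart with $\pi_0H = \Phi$, and set $\Phi(M) = [M,H]$.

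Since the generators are closed under $\otimes$, so are the connective objects. For connective $M_1, \dots, M_r$, we claim that $[M_1 \otimes \cdots \otimes M_r, H]$ maps bijectively to the group of natural multilinear maps
\[
\pi_0M_1(X_1) \times \cdots \times \pi_0M_r(X_r) \rightarrow \Phi(X_1 \times \cdots \times X_r).
\]
For sums of generators this is the Yoneda lemma. In each variable, both sides take cofibre sequences of connective objects to left exact sequences. Each connective $M$ lies in such a sequence $M' \rightarrow P \rightarrow M$ with $P$ a sum of generators. Working one variable at a time, we deduce first injectivity for all $M$ and then bijectivity.

By the claim for $r \leq 3$, the external products make $H$ a commutative ring in the homotopy category of $\mathcal{D}$. This gives the required products.
\end{proof}

\subsection{Construction of the spectrum}

List the objects $\Sigma^d\mathbb{S}X$, with $d \in \Z$ and $X \in \mathcal{X}$, up to equivalence as $K_1, K_2, \dots$.

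\begin{Lem}
\label{lem:rees}
There are objects $A_j \in \mathcal{B}$ and classes $x_j \in \Phi(A_j)$ for $j \geq 0$, together with maps $\mu_{a,b}: A_a \otimes A_b \rightarrow A_{a+b}$ and $t: \mathbb{S} \rightarrow A_1$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $A_0 = \mathbb{S}$, and the maps $\mu_{a,b}$ are unital, associative and commutative up to homotopy.
\item We have $x_0 = 1$, $t^*x_1 = 1$ and $\mu_{a,b}^*x_{a+b} = x_a \times x_b$.
\item Define $\chi_j: [K_i, A_j] \rightarrow \Phi(K_i)$ by $\chi_j(f) = f^*x_j$. If $j > i$, then $\chi_j$ is surjective and multiplication by $t$ annihilates the kernel of $\chi_{j-1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $A_0 = A_1 = \mathbb{S}$ and $x_0 = x_1 = 1$, and let $t$ be the identity. The maps $\mu_{0,j}$ and $\mu_{j,0}$ will always be the unit equivalences. Let $j \geq 2$, and suppose that the data have been constructed in weights less than $j$. For each $i < j$, choose a finite set of generators of the $\cO$-module $\Phi(K_i)$. Let $U'$ be the sum of one copy of $K_i$ for each of these generators, and put
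\[
U = U' \oplus \bigoplus_{\substack{a + b = j \\ a, b \geq 1}} A_a \otimes A_b.
\]
Write $\iota_{a,b}$ for the inclusion of $A_a \otimes A_b$. Let $x \in \Phi(U)$ have as components the chosen generators and the classes $x_a \times x_b$. Consider the following finitely many maps to $U$:
\begin{gather*}
\iota_{a+b,c}(\mu_{a,b} \otimes 1) - \iota_{a,b+c}(1 \otimes \mu_{b,c}), \qquad a + b + c = j, \\
\iota_{a,b} - \iota_{b,a} \circ \mathrm{swap}, \qquad a + b = j, \\
\iota_{1,j-1}(t \otimes f).
\end{gather*}
Here $a, b, c \geq 1$, and $f$ runs over a finite set of generators of the $\cO$-module $\ker \chi_{j-1} \subset [K_i, A_{j-1}]$ for each $i < j$. By Lemma \ref{lem:extend} and (ii) in lower weights, each of these maps pulls $x$ back to zero. Let $A_j \in \mathcal{B}$ be the cofibre of the map to $U$ from the direct sum of their sources. Since $\Phi$ is cohomological, $x$ is the restriction of a class $x_j \in \Phi(A_j)$. Define $\mu_{a,b}$ to be $\iota_{a,b}$ followed by $U \rightarrow A_j$.

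Property (ii) holds by the choice of $x_j$, and the first two families of maps give (i). Since $\chi_j$ and multiplication by $t$ are $\cO$-linear, the summand $U'$ and the third family give (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Put $R_n = \prod_{j \geq 0} A_j$, the product being formed in $\mathcal{S}$. Give it the multiplication whose $j$\textsuperscript{th} component is the finite sum $\sum_{a+b=j} \mu_{a,b}(\mathrm{pr}_a \otimes \mathrm{pr}_b)$. A homotopy class of maps to a product is determined by its components. Hence $R_n$ is a homotopy commutative ring, and $t$ defines a class in $R_n^0(\pt)$.

For each $i$, define
\[
\chi: [K_i, R_n] = \prod_{j \geq 0} [K_i, A_j] \rightarrow \Phi(K_i)[\![t]\!], \qquad (f_j)_j \mapsto \sum_{j \geq 0} \chi_j(f_j) t^j.
\]
These maps are natural for all morphisms between the $K_i$, and in particular for restrictions and transfers. By Lemma \ref{lem:rees}(ii), they preserve units, products and multiplication by $t$. By Lemma \ref{lem:rees}(iii), the cokernel of $\chi$ is annihilated by $t^{i+1}$. If $\chi(f) = 0$, then $t^if$ lies in the kernel of $\chi$ and has components only in weights at least $i$. Thus $t^{i+1}f = 0$. So $\chi$ becomes bijective after inverting $t$. Since $\Phi(\Sigma^d\mathbb{S}X) = 0$ for $d \neq 0$, we obtain
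\begin{equation}
\label{eq:twogroups}
R_n^{\bullet}(X)[t^{-1}] \simeq \Phi(X)(\!(t)\!), \qquad X \in \mathcal{X}.
\end{equation}
This proves the theorem for $2$-groups.

Now let $X = X_{\Gh}$ for an arbitrary finite $\Gh$. Let $p: Z \rightarrow X$ be the cover defined by a Sylow $2$-subgroup. Both $Z$ and $Z \times_X Z$ lie in $\mathcal{X}$. The class $v = p_!(1)$ comes from a class of odd degree in the $2$-complete stable cohomotopy of the connected space $\mathbf{B}\Gh$, and so is a unit. We have $p_!p^*a = va$. Moreover, if the two pullbacks of $b \in R_n^{\bullet}(Z)$ to $Z \times_X Z$ agree, then base change gives $p^*p_!b = p^*(v)b$. Therefore
\[
R_n^{\bullet}(X) \rightarrow R_n^{\bullet}(Z) \rightrightarrows R_n^{\bullet}(Z \times_X Z)
\]
is an equalizer, and it remains one after inverting $t$.

A tuple $(g, \omega_2, \dots, \omega_n) \in \Gh^{(n)}$ of elements of $2$-power order generates a $2$-group, because $\langle g \rangle$ is normal in the generated subgroup, with abelian quotient. By Sylow's theorem, the orbits of these tuples form the image of $\pi_0L(Z)$ in $\pi_0L(X)$. As $L$ preserves pullbacks, the equalizer of $\Phi(Z)(\!(t)\!) \rightrightarrows \Phi(Z \times_X Z)(\!(t)\!)$ is $\ClR_{n,2}(\G, \cO(\!(t)\!))$. Equation \eqref{eq:twogroups} now gives the isomorphism $\chi$ for $X$.

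This isomorphism commutes with pullback along each map $Y \rightarrow X$ with $Y \in \mathcal{X}$. Indeed, the claim can be checked on $Y \times_X Z$, since $\pi_0L(Y \times_X Z) \rightarrow \pi_0L(Y)$ is surjective. These pullbacks are jointly injective on class functions, and transfers satisfy base change along them. Naturality and the transfer formula therefore follow from the case of $2$-groups.
\end{proof}

\end{document}
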